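# An elementary construction of the Drinfeld–Jimbo twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a semisimple Lie algebra and $\Phi$ an invariant associativity constraint on $U(\mathfrak g)[[h]]$ with the usual symmetries. Donin and Shnider proved that $\Phi$ is reduced to $1$ by a twist $F$ which quantizes the Drinfeld–Jimbo $r$-matrix and is compatible with the antipode, the Cartan involution and the automorphisms of the $r$-matrix. Their proof is an obstruction theory in two stages. We construct $F$, with all these properties, without computing any cohomology. We contract the twist equation with one linear functional. The contracted equation is solved by an explicit recursion, and the pentagon identity shows that the solution satisfies the full equation.

## §0 Introduction

There are two ways to quantize the enveloping algebra $U=U(\mathfrak g)$ of a semisimple Lie algebra. One can deform the comultiplication $\Delta$ and keep it coassociative, as Drinfeld and Jimbo did. One can also keep $\Delta$ and deform the associativity constraint on the category of representations, as in Drinfeld's theory of quasi-Hopf algebras [Dr1, Dr2]. This paper concerns the element $F$ which leads from the second description to the first.

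We recall the definitions. An *associativity constraint* is a $\mathfrak g$-invariant element $\Phi\in1+hU^{\otimes3}[[h]]$ satisfying the pentagon identity
$$(1\otimes\Phi)\,(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\Phi)\,(\Phi\otimes1)=(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)\,(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi).\tag{1}$$
An element $F\in1+hU^{\otimes2}[[h]]$ *twists* the pair $(\Delta,\Phi)$ into
$$\Delta_F=F\Delta F^{-1},\qquad \Phi_F=F^{23}\,(\mathrm{id}\otimes\Delta)(F)\,\Phi\,(\Delta\otimes\mathrm{id})(F^{-1})\,(F^{12})^{-1}.\tag{2}$$
The pair $(\Delta_F,\Phi_F)$ again satisfies (1), and twisting by $F$ and then by $G$ is twisting by $GF$ [Dr1, §1]. If
$$\Phi_F=1,\tag{3}$$
then $\Delta_F$ is coassociative.

Drinfeld obtained a solution of (3) from the Drinfeld–Jimbo algebra and his uniqueness theorem. Donin and Shnider [DS, Theorem 4.1] solved (3) directly and showed that $F$ can be given a list of further symmetries. They meet a first obstruction in Cartier cohomology. To remove it they go back and change the preceding coefficient of $F$, which leads to a second obstruction in the cohomology of the dual Lie algebra. Toledano Laredo [TL1] extended this scheme to relative twists.

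The other constructions known to us need more input. That of Etingof and Kazhdan [EK] starts from a Lie associator satisfying the hexagon identities, as do the later quantizations in [Se, EH]. The construction in [TL2] applies to the Knizhnik–Zamolodchikov associator and uses differential equations with irregular singularities.

Our proof has no obstructions. Let $\iota:U^{\otimes3}\to U^{\otimes2}$ be the contraction with a functional which measures the height of roots. We replace (3) by the weaker equation
$$\iota\log\Phi_F=0.\tag{4}$$
Both equations are controlled by a single operator $L$, which is triangular for the Poincaré–Birkhoff–Witt filtration. Its diagonal entries are positive except on monomials in the Cartan subalgebra. The tensors that we meet change sign under the composite of the antipode and the Cartan involution, while those monomials do not. Hence $L$ is invertible on the tensors we need. Its surjectivity solves (4), and its injectivity shows that (4) implies (3).

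Several ideas are borrowed. Solving a projected equation and then applying a Bianchi identity is the method of Kuranishi and of Fedosov [Fe]. Defining a twist by an auxiliary triangular equation is the method used for dynamical twists in [ABRR, ESS]. On the exterior algebra $\wedge\mathfrak g$, our homotopy formula reduces to Cartan's formula for the dual Lie algebra, which underlies [DS, Lemma 4.1] and is used explicitly in [TL1, §4]. What we believe to be new is to apply the contraction to all of $U^{\otimes k}$, and to eliminate the kernel of $L$ by the symmetry just described.

In §1 we record the elementary properties of twisting. In §2 we show that a suitable $\Phi$ exists, by Drinfeld's argument. That section uses Cartier cohomology, but it only supplies the input $\Phi$. The operators $\iota$ and $L$ are introduced in §3, and the main theorem is proved in §4. The appendix derives the criterion of [DS, §3] for a general $r$-matrix, and is not needed for the main theorem. No result of [DS] is used in any proof.

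## §1 Preliminary remarks on twisting

In this section $\mathfrak g$ is any finite-dimensional Lie algebra over a field $K$ of characteristic zero. Put $C^k=U^{\otimes k}$ and let $C=\bigoplus_{k\ge0}C^k$ be the tensor algebra. We regard $\wedge^k\mathfrak g$ as the antisymmetric tensors in $\mathfrak g^{\otimes k}$, and write $\operatorname{Alt}$ for the antisymmetrizing projector. For $y\in C^k$, the tensor $y^{\rm op}$ has the factors in reverse order. The tensors $y^S$ and $y^g$ are obtained by applying the antipode $S$, or an automorphism $g$, to every factor.

Fix $f=\sum x_i\otimes y_i\in\wedge^2\mathfrak g$. By antisymmetry of $f$,
$$\begin{aligned}
a&:=[f^{12},f^{13}]=\textstyle\sum[x_i,x_j]\otimes y_i\otimes y_j,\\
b&:=[f^{12},f^{23}]=-\textstyle\sum y_i\otimes[x_i,x_j]\otimes y_j,\\
c&:=[f^{13},f^{23}]=\textstyle\sum y_i\otimes y_j\otimes[x_i,x_j].
\end{aligned}\tag{5}$$
Assume that $\varphi=\frac23(a+b+c)\in\wedge^3\mathfrak g$ is $\mathfrak g$-invariant. Let $\Phi$ be an associativity constraint such that
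$$\Phi=1+h^2\varphi+O(h^4),\qquad\Phi(-h)=\Phi(h),\qquad\Phi^{321}=\Phi^S=\Phi^{-1}.\tag{6}$$

For $y\in C^k$ put $d_0y=1\otimes y$ and $d_{k+1}y=y\otimes1$. For $1\le i\le k$, let $d_i$ apply $\Delta$ to the $i$-th factor. The Cartier operator $\delta=\sum(-1)^id_i$ is the odd derivation of $C$ given on $U$ by $\delta u=1\otimes u-\Delta u+u\otimes1$. Let $\delta_1$ be the odd derivation of $C$ given on $U$ by $\delta_1u=[\Delta u,f]$, and put
$$D=\delta+h\delta_1.$$
If $F=1+hf+O(h^2)$, the Cartier operator $\delta_F$ formed with $\Delta_F$ in place of $\Delta$ equals $D+O(h^2)$. We write
$$E(F)=\log\Phi_F.$$
Since $\delta f=0$, we have $E(F)=O(h^2)$.

**Lemma 1.1.** *Let $F=1+hf+O(h^2)$ and $n\ge2$.*

(a) *For $\eta\in C^2$ we have $E(e^{h^n\eta}F)=E(F)+h^nD\eta+O(h^{n+2})$.*

(b) *If $E(F)=O(h^n)$, then $DE(F)=O(h^{n+2})$.*

(c) $E(e^{hf})=\frac16h^2(a-2b+c)+O(h^3)$.

**Proof.** (a) Twist $(\Delta_F,\Phi_F)$ by $e^{h^n\eta}$. Four of the five factors in (2) are $1+O(h^n)$, and the fifth is $1+O(h^2)$. So their logarithms add modulo $h^{n+2}$, and the sum is $E(F)+h^n\delta_F\eta$.

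(b) The logarithm of the pentagon identity for $(\Delta_F,\Phi_F)$ gives $\delta_FE(F)=O(h^{2n})$, and $2n\ge n+2$.

(c) Apply the Campbell–Hausdorff formula to
$$e^{hf^{23}}e^{h(f^{12}+f^{13})}\,\Phi\,e^{-h(f^{13}+f^{23})}e^{-hf^{12}}.$$
The coefficient of $h^2$ in the logarithm is $\varphi-\frac12(b+c)-\frac12(a+b)$. ∎

Next we describe the symmetries. Let $\Gamma$ be a group of automorphisms of $\mathfrak g$ fixing $\Phi$, with a character $s:\Gamma\to\{\pm1\}$ such that $f^g=s(g)f$. Call $F=1+hf+O(h^2)$ *admissible* if
$$F^g(s(g)h)=F(h)\ \ (g\in\Gamma),\qquad F^S(-h)^{-1}=F(h),\qquad F^{21}(-h)=F(h).\tag{7}$$
For $k=2,3$, say that $y\in C^k$ has *type $n$* if
$$y^g=s(g)^ny\ \ (g\in\Gamma),\qquad y^S=(-1)^{n+1}y,\qquad y^{\rm op}=(-1)^{n+k}y.\tag{8}$$

**Lemma 1.2.** *The element $e^{hf}$ is admissible. If $F$ is admissible, then so is $e^{h^n\eta}F$ for every $\eta\in C^2$ of type $n\ge2$. Moreover, the coefficient of $h^n$ in $E(F)$ has type $n$.*

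**Proof.** The left sides of (7) define automorphisms of the group $1+hC^2[[h]]$. They fix $e^{h^n\eta}$ when $\eta$ has type $n$, and $f$ has type $1$. This proves the first two assertions.

The first two formulas in (7) also define automorphisms of $1+hC^3[[h]]$. These are compatible with the maps $d_i$ and fix $\Phi$, so they fix $\Phi_F$. Reversing the tensor factors in (2) gives
$$(\Phi_F)^{321}=(\Phi_{F^{21}})^{-1}=\Phi_F(-h)^{-1}.$$
Now take logarithms. ∎

## §2 The associativity constraint

Here we show that (6) can be satisfied. The argument is Drinfeld's [Dr1, §3], written in terms of $\log\Phi$ so that the symmetries become linear conditions.

We use the classical description of Cartier cohomology [Dr1, Proposition 2.2]: *one has $\operatorname{Alt}\circ\,\delta=0$, and if $z\in C^k$ and $\delta z=0$, then $\operatorname{Alt}z\in\wedge^k\mathfrak g$ and $z-\operatorname{Alt}z\in\delta C^{k-1}$.*

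Symmetrization identifies the coalgebra $U$ with $\operatorname{Sym}\mathfrak g$. Thus $GL(\mathfrak g)$ acts on $C$ and commutes with $\delta$. This action includes the automorphisms of $\mathfrak g$, the antipode (as $-1$) and, infinitesimally, the adjoint action. Also $(\delta y)^{\rm op}=(-1)^{k+1}\delta(y^{\rm op})$ for $y\in C^k$. By complete reducibility, $\ker\delta\subset C^k$ has a complement stable under $GL(\mathfrak g)$ and under reversal. For a coboundary $z$, let $\kappa z$ be its unique primitive in this complement.

**Theorem 2.1.** *For every invariant $\varphi\in\wedge^3\mathfrak g$ there is an associativity constraint satisfying (6) and fixed by all automorphisms of $\mathfrak g$ which fix $\varphi$.*

**Proof.** Let $V$ be the space of $\mathfrak g$-invariant $y\in C^3$ which are fixed by these automorphisms and satisfy $y^{\rm op}=y^S=-y$. We seek $\Phi=e^Y$ with $Y\in h^2V[[h^2]]$, starting from $Y=h^2\varphi$. Let $A$ and $B$ be the two sides of (1), and suppose
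$$A-B=h^nz+O(h^{n+1})$$
with $n$ even. Since $\delta\varphi=0$, we may start with $n=4$.

We claim that $\delta z=0$. Write $(I,J,M)$ for $\Phi$ spread by means of $\Delta$ over the blocks $I,J,M$ of factors of $U^{\otimes5}$. Consider
$$W=(3,4,5)(2,34,5)(2,3,4)(1,234,5)(1,23,4)(1,2,3),$$
$$W'=(1,2,345)(12,3,45)(123,4,5).$$
By invariance, two factors commute when one of them lies inside a single block of the other. We can therefore turn $W$ into $W'$ by replacing $A$ with $B$ on the blocks $(2,3,4,5)$, $(1,23,4,5)$, $(1,2,3,45)$ in turn. We can do the same using $(1,2,3,4)$, $(1,2,34,5)$, $(12,3,4,5)$. The two resulting expressions for the coefficient of $h^n$ in $W-W'$ give
$$d_0z+d_2z+d_4z=d_5z+d_3z+d_1z,$$
which is the claim.

Both reversal and $S$ send $A$ to $A^{-1}$ and $B$ to $B^{-1}$. Hence $z^{\rm op}=z^S=-z$. Reversal of four factors is an even permutation, so $\operatorname{Alt}z=0$ and $z$ is a coboundary. The equivariance of $\kappa$ gives $\kappa z\in V$. Replacing $Y$ by $Y-h^n\kappa z$ makes (1) hold modulo $h^{n+2}$, and the induction continues. ∎

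## §3 A contraction of the Cartier complex

In this section and the next, $\mathfrak g$ is semisimple, with a Cartan subalgebra $\mathfrak h$ and a root decomposition over $K$. Choose positive roots, a nondegenerate invariant form, and root vectors with $(X_\alpha,X_{-\alpha})=1$. The Drinfeld–Jimbo $r$-matrix is
$$f=\sum_{\alpha>0}(X_\alpha\otimes X_{-\alpha}-X_{-\alpha}\otimes X_\alpha).\tag{9}$$
Its tensor $\varphi$ is invariant ([Dr3]; see also [TL1, §3]). The form may be scaled independently on each simple factor.

Let $\theta$ be the Cartan involution, so that $\theta=-1$ on $\mathfrak h$ and $f^\theta=-f$. We fix an associativity constraint $\Phi$ satisfying (6) and $\Phi^\theta=\Phi$. We take for $\Gamma$ the group of all automorphisms which fix $\Phi$ and send $f$ to $\pm f$.

Put $y^\dagger=(y^\theta)^S$. On $U$ this is an anti-involution which is the identity on $\mathfrak h$. Since $s(\theta)=-1$, formula (8) gives
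$$y^\dagger=-y\quad\text{for every $y$ of type $n$, whatever $n$ is.}\tag{10}$$

For $\alpha>0$, the vector $t_\alpha=[X_\alpha,X_{-\alpha}]$ is dual to $\alpha$ under the form, so it depends additively on $\alpha$. We can therefore define $\xi\in\mathfrak g^*$ by
$$\xi(X_{\pm\alpha})=0,\qquad\xi(t_\alpha)=-\tfrac12\operatorname{ht}\alpha,$$
where $\operatorname{ht}$ denotes height. Extend $\xi$ to $U\cong\operatorname{Sym}\mathfrak g$ by zero on $\operatorname{Sym}^m\mathfrak g$ for $m\ne1$. Then
$$\xi\circ S=-\xi,\qquad\xi\circ g=s(g)\xi\quad(g\in\Gamma).\tag{11}$$

The first identity is clear. For the second, note that $g$ preserves the span of the tensor factors of $f$, which is the sum of the root spaces. So it preserves the Killing-orthogonal complement $\mathfrak h$ of this span, and permutes the root spaces. It then permutes the tensor monomials of (9), up to the common sign $s(g)$. Taking brackets, we see that $s(g)g$ permutes the vectors $t_\alpha$, $\alpha>0$. It also permutes the indecomposable ones, which belong to the simple roots, so it preserves $\xi$.

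Let $\iota$ be the odd derivation of $C$ extending $\xi:C^1\to C^0$:
$$\iota(u_1\otimes\cdots\otimes u_k)=\sum_{i}(-1)^{i-1}\xi(u_i)\,u_1\otimes\cdots\otimes\widehat{u_i}\otimes\cdots\otimes u_k.$$
Put $L=\iota\delta_1+\delta_1\iota$. This is an even derivation of $C$, so it acts on $C^k$ as the sum of its actions on the $k$ factors. On $U$ it is given by
$$Lu=(\xi\otimes\mathrm{id}-\mathrm{id}\otimes\xi)[\Delta u,f].\tag{12}$$

**Lemma 3.1.** (a) *We have $\iota^2=0$, $\iota L=L\iota$ and*
$$\iota D+D\iota=hL.\tag{13}$$

(b) *The map $\iota$ commutes with $\dagger$, and sends elements of type $n+1$ in $C^3$ to elements of type $n$ in $C^2$. The map $L$ preserves types.*

**Proof.** (a) The operators $\iota^2$ and $\iota\delta+\delta\iota$ are derivations of $C$, so it suffices to see that they vanish on $U$. For the first this is clear. The second sends $u$ to $-(\xi\otimes\mathrm{id}-\mathrm{id}\otimes\xi)\Delta u$, which is zero by cocommutativity. This gives (13). Finally $\iota L=\iota\delta_1\iota=L\iota$.

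(b) By (11), $\iota$ anticommutes with $S$, and commutes with $g$ up to the sign $s(g)$. On $C^3$ it also commutes with reversal. This proves the assertions on $\iota$. The operator $\delta_1$ commutes with $S$ and $g$ up to the same signs as $\iota$. So $L$ commutes with $S$ and $g$, and it evidently commutes with reversal. ∎

The next lemma is the key step.

**Lemma 3.2.** *If $y\in C^k$ satisfies $Ly=0$ and $y^\dagger=-y$, then $y=0$. For each $n$, the operator $L$ is bijective on the elements of type $n$ in $C^2$.*

**Proof.** For $x\in\mathfrak g$, formula (12) reads $Lx=2\sum\xi([x,x_i])y_i$. Hence
$$L\mathfrak h=0,\qquad LX_{\pm\alpha}=(\operatorname{ht}\alpha)X_{\pm\alpha}.\tag{14}$$
For a product $u=z_1\cdots z_m$ of elements of $\mathfrak g$ we have
$$[\Delta u,f]=\sum_j\Delta(z_1\cdots z_{j-1})\,[\Delta z_j,f]\,\Delta(z_{j+1}\cdots z_m),\qquad[\Delta z_j,f]\in\mathfrak g\otimes\mathfrak g.$$
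Expand this and apply $\xi$ to one tensor factor. The other factor is a product of at most $m$ elements of $\mathfrak g$. It has exactly $m$ only when it receives every $z_i$ with $i\ne j$. Therefore
$$Lu=\sum_jz_1\cdots(Lz_j)\cdots z_m+(\text{terms of degree}<m).$$

Thus $L$ preserves the Poincaré–Birkhoff–Witt filtration of $C^k$. On the associated graded algebra $(\operatorname{Sym}\mathfrak g)^{\otimes k}$ it acts as the derivation determined by (14). This derivation multiplies a monomial by the sum of the heights of the root vectors in it, all counted positively. Its kernel is $(\operatorname{Sym}\mathfrak h)^{\otimes k}$, on which $\dagger$ acts trivially.

If $Ly=0$ and $y^\dagger=-y$, the leading symbol of $y$ lies in this kernel and changes sign under $\dagger$. Hence $y=0$.

By (10), $L$ is injective on the elements of type $n$. It preserves this space and its filtration by finite-dimensional subspaces, so it is bijective there. ∎

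## §4 The Drinfeld–Jimbo twist

We first solve the contracted equation (4), and then show that nothing more is needed.

**Lemma 4.1.** *There is an admissible $F$ with $\iota E(F)=0$.*

**Proof.** We construct admissible elements $F^{(n)}$ with $\iota E(F^{(n)})=O(h^{n+2})$.

Take $F^{(1)}=e^{hf}$. The functional $\xi$ vanishes on the tensor factors of $f$, so (5) gives
$$\iota a=\iota b=\iota c=\sum\xi([x_i,x_j])\,y_i\otimes y_j.$$
By Lemma 1.1(c), $\iota E(F^{(1)})=O(h^3)$.

Let $n\ge2$, and suppose that $\iota E(F^{(n-1)})=h^{n+1}\zeta+O(h^{n+2})$. By Lemmas 1.2 and 3.1, $\zeta$ has type $n$ and $\iota\zeta=0$. Using Lemma 3.2, put
$$\eta_n=-L^{-1}\zeta,\qquad F^{(n)}=e^{h^n\eta_n}F^{(n-1)}.\tag{15}$$
Here $\eta_n$ has type $n$, so $F^{(n)}$ is admissible.

We have $L\iota\eta_n=-\iota\zeta=0$ and $(\iota\eta_n)^\dagger=-\iota\eta_n$, so $\iota\eta_n=0$ by Lemma 3.2. Then (13) gives $\iota D\eta_n=hL\eta_n=-h\zeta$. By Lemma 1.1(a),
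$$\iota E(F^{(n)})=h^{n+1}\zeta+h^n\iota D\eta_n+O(h^{n+2})=O(h^{n+2}).$$
The $h$-adic limit of the $F^{(n)}$ is the required element. ∎

**Lemma 4.2.** *If $F$ is admissible and $\iota E(F)=0$, then $E(F)=0$.*

**Proof.** Otherwise $E=E(F)=h^nw+O(h^{n+1})$ with $n\ge2$ and $w\ne0$. By (13) and Lemma 1.1(b),
$$hLE=\iota DE+D\iota E=\iota DE=O(h^{n+2}).$$
So $Lw=0$. But $w^\dagger=-w$ by Lemma 1.2 and (10), which contradicts Lemma 3.2. ∎

Together these lemmas give the theorem of Donin and Shnider.

**Theorem 4.1.** *Let $\mathfrak g$ be a semisimple Lie algebra over a field of characteristic zero, with Drinfeld–Jimbo $r$-matrix (9). Let $\Phi$ be any associativity constraint satisfying (6) and $\Phi^\theta=\Phi$. Then the element*
$$F=\cdots e^{h^3\eta_3}e^{h^2\eta_2}e^{hf}\in U^{\otimes2}[[h]]$$
*defined by (15) has the following properties.*

1. $\Phi_F=1$.
2. *$F$ is invariant under $\mathfrak h$ and under every automorphism of $\mathfrak g$ which fixes $f$ and $\Phi$.*
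3. $F^\theta(h)=F^{21}(h)=F(-h)$.
4. $F^SF^{21}=1$.

*The constraint given by Theorem 2.1 satisfies the hypotheses. For this constraint, $F$ is invariant under every automorphism which fixes $f$.*

**Proof.** Property 1 follows from Lemmas 4.1 and 4.2. Properties 3 and 4, and the invariance under automorphisms, are contained in (7).

For each character $\chi$ of the root lattice with values in $K^\times$, the group $\Gamma$ contains the automorphism which is trivial on $\mathfrak h$ and multiplies $X_\alpha$ by $\chi(\alpha)$. These automorphisms fix $f$, and the characters separate the points of the lattice. So $F$ has weight zero.

Finally, $\varphi$ is quadratic in $f$. Hence every automorphism sending $f$ to $\pm f$ fixes the constraint of Theorem 2.1. ∎

**Corollary 4.1.** *With its undeformed multiplication and the comultiplication $\Delta_F=\Delta+h[f,\Delta]+O(h^2)$, the algebra $U[[h]]$ is a Hopf algebra. The comultiplication is undeformed on $U(\mathfrak h)$, and $\theta$ and $S$ are coalgebra antiautomorphisms.*

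**Proof.** Coassociativity follows from (3). Let $\varepsilon$ be the counit of $U$. The element $(\varepsilon\otimes\varepsilon\otimes\mathrm{id})\Phi$ is central, so applying $\varepsilon\otimes\varepsilon\otimes\mathrm{id}$ to (3) shows that $(\varepsilon\otimes\mathrm{id})F$ is central. By (7), so is $(\mathrm{id}\otimes\varepsilon)F$. Thus $\varepsilon$ is a counit for $\Delta_F$. An antipode exists because one exists modulo $h$. The other assertions follow from properties 2–4. ∎

**Remark 4.1.** Scaling the form covers every linear combination, with nonzero coefficients, of the $r$-matrices of the simple factors. If some coefficients vanish, construct $\Phi$ and $F$ on the sum of the remaining factors. This ideal is stable under $\theta$ and under the automorphisms fixing $f$, so properties 1–4 hold for $\mathfrak g$ as well.

## Appendix. A general infinitesimal

For a general $f$ a suitable $\xi$ need not exist, and [DS, Theorem 3.1] gives a cohomological criterion instead. We derive it here from §§1–2. The idea of this proof is that of Donin and Shnider; only the presentation is shorter.

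Let $\mathfrak g$, $f$, $\Gamma$ and $s$ be as in §1, with $\Phi$ given by Theorem 2.1. Suppose also that a bialgebra $\mathcal P$ acts on $U$, preserving $\mathfrak g$ and leaving $f$ invariant. We require the unit, multiplication and comultiplication of $U$ to be $\mathcal P$-linear.

For $x,y\in\mathfrak g$, compare the components in $\mathfrak g\otimes\mathfrak g$ of $\Delta(p\cdot xy)=p\cdot\Delta(xy)$. This shows that $\mathcal P$ commutes with the flip of $\mathfrak g\otimes\mathfrak g$, hence with all permutations of tensor factors. So the multiplication of $C^k$ is $\mathcal P$-linear. By Schur–Weyl duality, each $p$ acts in each polynomial degree as a linear combination of elements of $GL(\mathfrak g)$, and therefore commutes with $\kappa$. Thus the operations of §§1–2 preserve $\mathcal P$-invariance. In particular, $\Phi$ is $\mathcal P$-invariant.

The operator $d_{CE}=\operatorname{Alt}\circ\,\delta_1$ on $\wedge\mathfrak g$ is the derivation extending $x\mapsto[\Delta x,f]$. Up to normalization, it is the Chevalley–Eilenberg differential of the dual Lie algebra $\mathfrak g_f^*$. Consider the invariant subcomplex
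$$\mathcal A^k=\{y\in\wedge^k\mathfrak g:\ y\text{ is }\mathcal P\text{-invariant and }y^g=s(g)^{k+1}y\text{ for all }g\in\Gamma\}.$$
When this subcomplex is a direct summand, as in [DS, Remark 3.1], the space $H^3(\mathcal A)$ embeds in the invariants of $H^3(\mathfrak g_f^*)$. The vanishing of those invariants then implies the hypothesis below.

**Proposition.** *If $H^3(\mathcal A)=0$, there is an admissible $\mathcal P$-invariant $F$ with $\Phi_F=1$. Consequently $\Delta_F$ quantizes $f$, with the multiplication undeformed.*

**Proof.** Start from $e^{hf}$. Suppose that $F$ is admissible and $\mathcal P$-invariant, with $E(F)=h^nw+O(h^{n+1})$. By Lemma 1.1(b), $\delta w=0$. The tensor $\kappa(w-\operatorname{Alt}w)$ has type $n$. By Lemma 1.1(a), the substitution
$$F\mapsto\exp\bigl(-h^n\kappa(w-\operatorname{Alt}w)\bigr)F\tag{A.1}$$
replaces $w$ by $\operatorname{Alt}w$. For $n=2$ this is zero by Lemma 1.1(c) and (5). For odd $n$ it is zero because $w^{321}=w$.

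For even $n\ge4$, we may now assume $w\in\mathcal A^3$. Applying $\operatorname{Alt}$ to the coefficient of $h^{n+1}$ in Lemma 1.1(b) gives $d_{CE}w=0$. So $w=d_{CE}\chi$ for some $\chi\in\mathcal A^2$, and $\chi$ has type $n-1$. Since $\delta\chi=0$, passing to $e^{-h^{n-1}\chi}F$ replaces $w$ by $w-\delta_1\chi$. The antisymmetrization of this tensor is zero, so (A.1) removes it.

The corrections converge $h$-adically. The last assertion follows as in Corollary 4.1. ∎
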